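\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{abs}{\par\noindent\textbf{Abstract.}\enspace\ignorespaces}{\par}

\begin{document}

\title{An elementary proof of the optimal sampling count\\
for positive operator orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abs}
Let $A$ be a positive operator whose orbit $(A^nf)_{n\ge0}$ is a frame,
and let $m_A(R)$ be the number of its eigenvalues in $(0,e^{-1/R}]$.
Wu proved that a weighted sampled orbit can be a frame only if it has at
least $m_A(R)-O(1)$ sampling times in $[0,R]$. He also proved that, for
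each $\eta>0$, a frame with at most $(1+\eta)m_A(R)+O_\eta(1)$ such times
can be selected from the vectors $f$ and $\sqrt n\,A^nf$, $n\ge1$.
We give a short proof of this theorem that uses only the spectral theorem,
the Cauchy--Schwarz inequality, and Cramer's rule.
The times are chosen directly among the integers, by maximizing a
determinant in each of a sequence of finite blocks.
The proof also applies to normal operators with a bounded number of
eigenvalues in each dyadic radial band.
\end{abs}

\section{Introduction}
\label{sec:introduction}

Throughout, $H$ is a complex separable Hilbert space of infinite dimension,
and $\mathbb N_0=\{0,1,2,\ldots\}$. We fix a bounded operator $A$ on $H$
and a vector $f\in H$ whose orbit is a frame. This means that, for some
$0<a\le b<\infty$,
\begin{equation}\label{eq:frame}
 a\|v\|^2\le\sum_{n\ge0}|\langle v,A^nf\rangle|^2\le b\|v\|^2,
 \qquad v\in H.
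\end{equation}
The operator $A$ is positive, except in Section~\ref{sec:normal}.
In dynamical sampling, \eqref{eq:frame} says that one sensor, read at all
integer times, determines the initial state stably.
The normal operators having such an orbit were described in
\cite{ACMT2017,ACCMP2017}.

These frames are very redundant. When $A$ is positive and injective, one
may keep only every $N$th vector \cite{CHPS2024}, or any one vector from
each group of $N$ consecutive ones \cite{KM2026}.
Far fewer times are needed if the vectors may be rescaled.
Following Wu \cite{Wu2026}, we call $\mu=\sum_{t\in T}w_t\delta_t$ a
sampling design if $T\subset[0,\infty)$ is locally finite and all $w_t$ are
positive. The design is admissible if $(\sqrt{w_t}A^tf)_{t\in T}$ is a frame
for $H$, where $A^0=I$. For $R>0$, put
\[
 N_\mu(R)=\#(T\cap[0,R]),\qquad
 m_A(R)=\#\{\text{eigenvalues of $A$ in }(0,e^{-1/R}]\}.
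\]
Wu's theorem \cite[Theorem~3.5]{Wu2026} has two parts.
All admissible designs satisfy $N_\mu(R)\ge m_A(R)-O_\mu(1)$.
In the other direction, each $\eta>0$ allows an admissible design with
$T\subset\mathbb N_0$, weights $w_n=\max\{n,1\}$, and
$N_\mu(R)\le(1+\eta)m_A(R)+O_\eta(1)$.

The difficulty lies in the second part, for which we know of two earlier
proofs. The proof in \cite{Wu2026} passes to continuous time by a Fredholm
argument and discretizes on a geometric grid. It then thins the grid in
blocks with the Batson--Spielman--Srivastava theorem \cite{BSS2012}.
Finally, it returns to integer times by rounding, which is a compact
perturbation, and adds finitely many observations to restore the frame
property. Krishtal and Wu \cite{KW2026} later obtained the stronger
conclusion $N_\mu(R)=m_A(R)+O(1)$. They derive it from an interpolation
theorem for translates of a totally positive function, which rests on a
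Fourier coefficient estimate, an alternation argument, decay estimates for
inverse matrices, and a passage to infinitely many centers.
Their integer designs also require rounding and finite completion.

Our main purpose is to prove Wu's theorem, stated below as
Theorem~\ref{thm:main}, without any of these tools.
On a logarithmic time scale, the coordinates of $\sqrt n\,A^nf$ decay
exponentially away from $\log n$. We discard those at distance $L$ or more,
and divide the integers into blocks that each account for $L^2$ eigenvalues.
The truncated vectors of a block span a space of dimension at most
$L^2+O(L)$, and we keep a basis of maximal volume among them.
This crude choice loses a power of $L$ in the lower frame bound.
The truncation error is exponentially small in $L$, so the loss does no harm.
Since the selection is made in the given orbit, no continuous model,
rounding, or completion is needed, and a zero eigenvalue requires no
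separate construction. The argument does not give the sharper count of
\cite{KW2026}. However, it depends only on the moduli of the eigenvalues,
and so it extends to a class of normal operators
(Theorem~\ref{thm:normal}).

Several ingredients come from earlier work. The logarithmic scale, the
blocks containing a fixed number of eigenvalues, and the argument for the
lower bound are taken from \cite{Wu2026}. Truncation followed by selection in
finite blocks was used before by Balan, Casazza, and Landau \cite{BCL2011}
to find subframes of density close to one in localized frames.
Maximizing a determinant is the classical device behind Auerbach bases and
Fekete points; see \cite{GT2001} for its matrix form and \cite{MO2010} for
sampling sets of nearly critical density built from Fekete points.
Our contribution is the observation that this device, applied to the integer
orbit itself, is enough for the whole construction.

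Section~\ref{sec:framework} contains the spectral description of the orbit
and the truncation estimate. Section~\ref{sec:positive} proves the two
counting bounds, and Section~\ref{sec:normal} extends them to normal operators.

\section{Operator orbits and localization}
\label{sec:framework}

We first diagonalize $A$ and then estimate the error made by truncating the
orbit vectors. The following lemma is known \cite[Theorem~5.7]{ACCMP2017}.
We include a direct proof, so that the treatment of positive operators
depends on no result about Carleson sequences.

\begin{lem}\label{lem:spectrum}
There is an orthonormal basis $(e_j)_{j\ge1}$ of $H$ with
$Ae_j=\lambda_je_j$ and $0\le\lambda_1<\lambda_2<\cdots<1$.
The numbers $f_j=\langle f,e_j\rangle$, $\sigma_j=1-\lambda_j$, and
$x_j=\log(1/\sigma_j)$ satisfy $x_{j+1}-x_j\ge\sqrt{a/b}$ and
\begin{equation}\label{eq:coefficients}
 a\sigma_j\le|f_j|^2\le2b\sigma_j,\qquad j\ge1.
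\end{equation}
\end{lem}

\begin{proof}
Let $E_A$ be the spectral measure of $A$, and let $\|v\|_*^2$ denote the sum
in \eqref{eq:frame}. Since $\|A^Nv\|_*^2$ is a tail of this sum,
$A^Nv\to0$ for all $v$. Hence $E_A([1,\infty))=0$.

Suppose that $0\le\lambda\le\lambda'<1$ and that $E_A([\lambda,\lambda'])$
has rank at least two. Its range contains a unit vector $v\perp f$, and
\[
 \|v\|_*=\|Av\|_*\le\lambda\|v\|_*+\sqrt b\,(\lambda'-\lambda).
\]
As $\|v\|_*\ge\sqrt a$, this gives
$\lambda'-\lambda\ge\sqrt{a/b}\,(1-\lambda)$.
Consequently, the eigenvalues are simple and $E_A([0,\rho])$ has finite rank
for each $\rho<1$. This yields the basis.
For consecutive eigenvalues, the same inequality reads
$\sigma_{j+1}\le(1-\sqrt{a/b})\sigma_j$, so $x_{j+1}-x_j\ge\sqrt{a/b}$.
Finally, $\|e_j\|_*^2=|f_j|^2/(1-\lambda_j^2)$ lies in $[a,b]$,
which proves \eqref{eq:coefficients}.
\end{proof}

Set $D=\lfloor\sqrt{b/a}\rfloor+1$. We use the separation only in the form
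\begin{equation}\label{eq:density}
 \#\{j:x_j\in U\}\le D
 \qquad\text{for every closed interval $U$ of length one.}
\end{equation}
For $R\ge1$, put $m(R)=\#\{j:x_j\le\log R\}$.
At most one eigenvalue is zero, and $1-1/R\le e^{-1/R}\le1-1/(2R)$. Therefore
\begin{equation}\label{eq:counts}
 m(R)-1\le m_A(R)\le m(2R)\le m(R)+D,\qquad R\ge1.
\end{equation}

For $n\in\mathbb N_0$ and $L\ge0$, define $\omega_n=\max\{n,1\}$,
$y_n=\log\omega_n$, and
\[
 \psi_n=\sqrt{\omega_n}\,A^nf,\qquad
 \phi_n^L=\sum_{j:\,|y_n-x_j|<L}\langle\psi_n,e_j\rangle e_j.
\]
Note that $\phi_n^0=0$. We say that a nonnegative sequence $(\nu_n)_{n\ge0}$
has local mass at most $V$ if $\sum_{n:\,y_n\in U}\nu_n\le V$ for every
closed interval $U$ of length one. The sequence $(1/\omega_n)$ has local
mass at most $3$: the index $n=0$ contributes at most $1$, and
$\sum_{t\le n\le et}1/n\le1+\int_t^{et}ds/s=2$ for $t>0$.

\begin{lem}\label{lem:truncation}
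Let $C_0=200e^2Db$. If $(\nu_n)$ has local mass at most $V$, then
\[
 \sum_{n\ge0}\nu_n|\langle v,\psi_n-\phi_n^L\rangle|^2
 \le C_0Ve^{-L/2}\|v\|^2,\qquad v\in H,\quad L\ge0.
\]
\end{lem}

\begin{proof}
Put $u=\omega_n\sigma_j=e^{y_n-x_j}$. Since
$\lambda_j^n\le e^{-n\sigma_j}\le e^{1-u}$, \eqref{eq:coefficients} gives
\[
 |\langle\psi_n,e_j\rangle|\le e\sqrt{2b}\,\sqrt u\,e^{-u}
 \le e\sqrt{2b}\,e^{-|y_n-x_j|/2}.
\]
With $k_{nj}=e^{-|y_n-x_j|/4}$, it follows that
$|\langle\psi_n-\phi_n^L,e_j\rangle|\le e\sqrt{2b}\,e^{-L/4}k_{nj}$.
Summing over unit intervals and using $2\sum_{p\ge0}e^{-p/4}\le10$, we obtain
$\sum_jk_{nj}\le10D$ and $\sum_n\nu_nk_{nj}\le10V$. By Cauchy--Schwarz,
\[
 |\langle v,\psi_n-\phi_n^L\rangle|^2
 \le20e^2Db\,e^{-L/2}\sum_jk_{nj}|\langle v,e_j\rangle|^2.
\]
Multiply by $\nu_n$ and sum over $n$.
\end{proof}

\section{Sampling counts for positive operators}
\label{sec:positive}

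We begin with the lower bound, which is a dimension count as in
\cite[Lemma~3.1]{Wu2026}. We then recall the maximal volume principle and
use it to select the sampling times.

\begin{lem}\label{lem:lower}
Let $\mu=\sum_{t\in T}w_t\delta_t$ be admissible with frame bounds
$\alpha,\beta$, and let $L\ge1$ be an integer with
$e^L>4Db\beta/(a\alpha)$. Then $N_\mu(R)\ge m(R)-DL$ for all $R\ge1$.
\end{lem}

\begin{proof}
Write $N=N_\mu(R)$ and $m=m(R)$, and suppose that $m>N+DL$.
Choose a unit vector $v\in\operatorname{span}\{e_1,\ldots,e_{N+1}\}$
orthogonal to the $N$ vectors $A^tf$ with $t\in T\cap[0,R]$.

Let $j\le N+1$ and put $u=\sigma_j/\sigma_m=e^{x_m-x_j}$.
By \eqref{eq:density}, $x_m-x_j>L$. In particular, $\lambda_m>0$ and
$\lambda_j/\lambda_m\le1-(\sigma_j-\sigma_m)\le e^{-\sigma_m(u-1)}$.
For $t>R$ we have $t\sigma_m\ge1$, and hence
$(\lambda_j/\lambda_m)^{t}\le e^{-(u-1)}\le1/u$.
Together with \eqref{eq:coefficients}, this gives
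\[
 |\langle e_j,A^tf\rangle|^2
 \le\frac{2b}{a}\,e^{-(x_m-x_j)}|\langle e_m,A^tf\rangle|^2,\qquad t>R.
\]
Moreover, $\sum_{j\le N+1}e^{-(x_m-x_j)}\le D\sum_{p\ge L}e^{-p}\le2De^{-L}$.
Cauchy--Schwarz now yields
\[
 \alpha\le\sum_{t\in T,\ t>R}w_t|\langle v,A^tf\rangle|^2
 \le\frac{4Db}{a}e^{-L}\sum_{t\in T}w_t|\langle e_m,A^tf\rangle|^2
 \le\frac{4Db}{a}e^{-L}\beta,
\]
contrary to the choice of $L$.
\end{proof}

\begin{lem}\label{lem:volume}
Let $(\phi_n)_{n\in F}$ be a finite family in $H$ whose span has dimension
at most $r$. There is a set $F'\subset F$ with $\#F'\le r$ such that
\[
 |\langle v,\phi_n\rangle|^2\le r\sum_{k\in F'}|\langle v,\phi_k\rangle|^2,
 \qquad n\in F,\quad v\in H.
\]
\end{lem}

\begin{proof}
Let $d$ be the dimension of the span. If $d=0$, take $F'=\varnothing$.
Otherwise, fix coordinates in the span and choose $d$ vectors $\phi_k$,
$k\in F'$, whose determinant has the largest modulus. They form a basis of
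the span. By Cramer's rule and maximality, each $\phi_n$ equals
$\sum_{k\in F'}c_k\phi_k$ with all $|c_k|\le1$. Apply Cauchy--Schwarz.
\end{proof}

\begin{thm}[{Wu \cite[Theorem~3.5]{Wu2026}}]\label{thm:main}
Let $A$ be positive, and suppose that $(A^nf)_{n\ge0}$ is a frame for $H$.
\begin{enumerate}[(i)]
\item For each admissible design $\mu$, there is a constant $K_\mu$ such that
$N_\mu(R)\ge m_A(R)-K_\mu$ for all $R>0$.
\item For each $\eta>0$, there are a set $T\subset\mathbb N_0$ and a constant
$K_\eta$ such that $\mu=\sum_{n\in T}\max\{n,1\}\,\delta_n$ is admissible and
$N_\mu(R)\le(1+\eta)m_A(R)+K_\eta$ for all $R>0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{(i)} For $R\ge1$, combine Lemma~\ref{lem:lower} with \eqref{eq:counts}.
For $R<1$, use $m_A(R)\le m_A(1)$.

\emph{(ii)} Choose an integer $L\ge\max\{D,2D/\eta\}$ so large that, with
$r=L^2+2DL$,
\begin{equation}\label{eq:choice}
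 (48Lr^3+6)\,C_0e^{-L/2}\le a/2.
\end{equation}
Write $\phi_n=\phi_n^L$, and partition $\mathbb N_0$ into the finite blocks
\[
 I_\ell=\{n\in\mathbb N_0:\ell L^2\le m(\omega_n)<(\ell+1)L^2\},
 \qquad \ell\ge0.
\]
If $|y_n-x_j|<L$, then $m(\omega_n)-DL<j\le m(\omega_n)+DL$ by
\eqref{eq:density}. Thus, for $n\in I_\ell$, all such indices $j$ belong to
\[
 J_\ell=\{j\ge1:\ell L^2-DL<j\le(\ell+1)L^2+DL\},\qquad \#J_\ell\le r.
\]
Apply Lemma~\ref{lem:volume} to $(\phi_n)_{n\in I_\ell}$ to obtain
$T_\ell\subset I_\ell$ with $\#T_\ell\le r$. Set $T=\bigcup_{\ell\ge0}T_\ell$.

We first count the selected times. For $R\ge1$, a block $I_\ell$ can meet
$[0,R]$ only if $\ell\le m(R)/L^2$. Hence
\[
 N_\mu(R)\le r\Bigl(\frac{m(R)}{L^2}+1\Bigr)
 \le(1+\eta)\bigl(m_A(R)+1\bigr)+r.
\]
For $R<1$, we have $N_\mu(R)\le1$.

It remains to show that $(\psi_k)_{k\in T}$ is a frame.
As $y_n$ ranges over a closed interval of length one, $m(\omega_n)$ changes
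by at most $D\le L^2$, so $n$ stays within two blocks.
The indicator sequence of $T$ therefore has local mass at most $2r$.
Lemma~\ref{lem:truncation}, with $0$ in place of $L$, gives the upper frame
bound $2rC_0$.

If $n\in I_\ell$ and $\phi_n\ne0$, then $y_n$ lies in one of the intervals
$[x_j-L,x_j+L]$, $j\in J_\ell$. Since $(1/\omega_n)$ has local mass at most
$3$, the sum of $1/\omega_n$ over these $n$ is at most $6Lr$.
The inequality of Lemma~\ref{lem:volume}, summed over each block and then
over all blocks, gives
\begin{equation}\label{eq:selection}
 \sum_{n\ge0}\frac{|\langle v,\phi_n\rangle|^2}{\omega_n}
 \le6Lr^2\sum_{k\in T}|\langle v,\phi_k\rangle|^2,\qquad v\in H.
\end{equation}
We now use, in this order, \eqref{eq:frame}, Lemma~\ref{lem:truncation} with
$V=3$, \eqref{eq:selection}, and Lemma~\ref{lem:truncation} with $V=2r$:
\begin{align*}
 a\|v\|^2\le\sum_{n\ge0}\frac{|\langle v,\psi_n\rangle|^2}{\omega_n}
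 &\le2\sum_{n\ge0}\frac{|\langle v,\phi_n\rangle|^2}{\omega_n}
      +6C_0e^{-L/2}\|v\|^2\\
 &\le12Lr^2\sum_{k\in T}|\langle v,\phi_k\rangle|^2+6C_0e^{-L/2}\|v\|^2\\
 &\le24Lr^2\sum_{k\in T}|\langle v,\psi_k\rangle|^2
      +(48Lr^3+6)C_0e^{-L/2}\|v\|^2.
\end{align*}
By \eqref{eq:choice}, the last term is at most $a\|v\|^2/2$.
Thus $a/(48Lr^2)$ is a lower frame bound.
\end{proof}

\begin{remark}
The integer $L$ in part (ii), and hence $K_\eta$, can be chosen to depend
only on $\eta$ and $b/a$. For small $\eta$, one may take
$L=\lceil2D/\eta\rceil$. The sampled frame then has condition number at most
$96Lr^3C_0/a=O(\eta^{-7})$, with an implied constant depending only on $b/a$.
\end{remark}

\section{Sampling counts for normal operators}
\label{sec:normal}

Now let $A$ be normal and satisfy \eqref{eq:frame}.
By \cite[Theorem~5.7]{ACCMP2017}, there is an orthonormal basis
$(e_j)_{j\ge1}$ with $Ae_j=\lambda_je_j$, where the $\lambda_j$ are distinct,
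$|\lambda_j|<1$, and $|\lambda_j|\to1$. We order the eigenvalues by
nondecreasing modulus, define real powers with the principal argument, and put
$m_A(R)=\#\{j:0<|\lambda_j|\le e^{-1/R}\}$.

\begin{thm}\label{thm:normal}
Let $A$ be normal, let $(A^nf)_{n\ge0}$ be a frame for $H$, and suppose that
\begin{equation}\label{eq:bands}
 M:=\sup_{k\ge0}\#\{j:2^{-k-1}<1-|\lambda_j|\le2^{-k}\}<\infty.
\end{equation}
Then both conclusions of Theorem~\ref{thm:main} hold.
\end{thm}

\begin{proof}
Set $\sigma_j=1-|\lambda_j|$ and $x_j=\log(1/\sigma_j)$.
Taking $v=e_j$ in \eqref{eq:frame} gives \eqref{eq:coefficients}, and
\eqref{eq:bands} gives \eqref{eq:density} with $D=3M$.
At most one eigenvalue is zero, so \eqref{eq:counts} holds as well.
Apart from \eqref{eq:frame} and these three estimates, the proofs of
Lemmas~\ref{lem:truncation} and~\ref{lem:lower} and of Theorem~\ref{thm:main}
use only that $(x_j)$ is nondecreasing and that
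$|\langle e_j,A^tf\rangle|=|f_j||\lambda_j|^t$.
They therefore apply with $|\lambda_j|$ in place of $\lambda_j$.
\end{proof}

Condition \eqref{eq:bands} does not involve the arguments of the eigenvalues.
Under this condition, \cite[Theorem~6.1]{Wu2026} already provides designs with
$N_\mu(R)=O(m_A(R)+1)$, and Theorem~\ref{thm:normal} shows that the optimal
coefficient is one. The condition cannot simply be omitted: Krishtal and Wu
\cite[Section~4]{KW2026} construct a single orbit frame of a normal operator
for which $N_\mu(R)/m_A(R)\to\infty$ for every admissible design.

\begin{thebibliography}{99}

\bibitem{ACCMP2017}
A.~Aldroubi, C.~Cabrelli, A.~F. \c{C}akmak, U.~Molter, and A.~Petrosyan,
Iterative actions of normal operators,
\emph{J. Funct. Anal.} \textbf{272} (2017), 1121--1146.

\bibitem{ACMT2017}
A.~Aldroubi, C.~Cabrelli, U.~Molter, and S.~Tang,
Dynamical sampling,
\emph{Appl. Comput. Harmon. Anal.} \textbf{42} (2017), 378--401.

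\bibitem{BCL2011}
R.~Balan, P.~Casazza, and Z.~Landau,
Redundancy for localized frames,
\emph{Israel J. Math.} \textbf{185} (2011), 445--476.

\bibitem{BSS2012}
J.~Batson, D.~A. Spielman, and N.~Srivastava,
Twice-Ramanujan sparsifiers,
\emph{SIAM J. Comput.} \textbf{41} (2012), 1704--1721.

\bibitem{CHPS2024}
O.~Christensen, M.~Hasannasab, F.~M. Philipp, and D.~Stoeva,
The mystery of Carleson frames,
\emph{Appl. Comput. Harmon. Anal.} \textbf{72} (2024), 101659.

\bibitem{GT2001}
S.~A. Goreinov and E.~E. Tyrtyshnikov,
The maximal-volume concept in approximation by low-rank matrices,
\emph{Contemp. Math.} \textbf{280} (2001), 47--51.

\bibitem{KM2026}
I.~Krishtal and B.~Miller,
Demystifying Carleson frames,
\emph{Appl. Comput. Harmon. Anal.} \textbf{80} (2026), 101811.

\bibitem{KW2026}
I.~A. Krishtal and J.~Wu,
Totally positive interpolation and critical sampling of positive operator orbits,
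arXiv:2611.20122, 2026.

\bibitem{MO2010}
J.~Marzo and J.~Ortega-Cerd\`a,
Equidistribution of Fekete points on the sphere,
\emph{Constr. Approx.} \textbf{32} (2010), 513--521.

\bibitem{Wu2026}
J.~Wu,
Optimal weighted sampling of positive and normal operator orbits,
arXiv:2610.31278, 2026.

\end{thebibliography}

\end{document}
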